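\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\kk}{\Bbbk}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\compl}{\mathrm{c}}
\newcommand{\ab}{\mathrm{ab}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Trop}{Trop}
\DeclareMathOperator{\val}{val}

\title[The tropical bound for Sigma-invariants]
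{An elementary proof of the tropical bound for Sigma-invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By a theorem of Suciu, the Bieri--Neumann--Strebel--Renz invariant
$\Sigma^q(X,\Z)$ of a connected CW-complex with finite $q$-skeleton misses
the tropicalization of the characteristic variety $\VV^{\le q}(X)$. We deduce
this from the definitions, by constructing one chain homotopy and reducing a
determinant modulo the maximal ideal of a valuation ring. The proof needs no
Novikov homology, completions, spectral sequences, or theorems of tropical
geometry. It also yields the twisted and integral forms of the bound.
\end{abstract}

\maketitle

\section{Introduction}
\label{sect:intro}

\subsection{The Sigma-invariants}
The geometric invariants of Bieri, Neumann, and Strebel \cite{BNS}, and their
higher analogues due to Bieri and Renz \cite{BR}, decide which finiteness
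properties of a group pass to the kernels of its maps to abelian groups.
Farber, Geoghegan, and Sch\"utz \cite{FGS} carried the theory over to spaces.
For a connected CW-complex $X$ with finite $q$-skeleton, it provides a subset
$\Sigma^q(X,\Z)$ of the sphere $S(X)$ of rays in $H^1(X,\R)$. This subset is
defined through the universal cover and is hard to compute, so one looks for
upper bounds that require only commutative algebra.

\subsection{The tropical bound}
Such bounds come from the characteristic variety $\VV^{\le q}(X)$, the set of
complex rank $1$ local systems on $X$ having nonzero homology in some degree
at most $q$. Papadima and Suciu \cite{PS} gave a bound in terms of the germ of
this variety at the trivial local system. Suciu then strengthened it by using
the tropicalization of the whole variety. Our purpose is to give a short proof
of his result, which reappears below as Theorem~\ref{thm:main}.

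\begin{theorem}[{\cite[Thm.~1.1]{Su}}]
\label{thm:intro}
If $X$ is a connected CW-complex with finite $q$-skeleton, where $q\ge 1$, then
\[
\Sigma^q(X,\Z)\subseteq S\big(\Trop(\VV^{\le q}(X))\big)^{\compl}.
\]
\end{theorem}

Here $S(W)$ is the set of rays through the nonzero points of
$W\subseteq H^1(X,\R)$, and the complement is taken in $S(X)$.

\subsection{Earlier proofs}
The proof in \cite{Su} has three stages. The first is the theorem from
\cite{FGS} that Novikov--Sikorav homology vanishes at the points of
$\Sigma^q(X,\Z)$. This rests on a chain homotopy criterion, which is derived
in the appendix of \cite{FGS} from a finiteness test for flat complexes and a
version of Brown's filtration criterion. The second stage is
\cite[Thm.~10.1]{PS}, which has its roots in work of Bieri and Groves
\cite{BG} and Delzant \cite{De}. There one completes a valued field, maps the
Novikov--Sikorav ring to the completion, and transfers the vanishing by a
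K\"unneth spectral sequence. The third stage passes from the rational points
of the tropical variety to all of its points, using the openness of
$\Sigma^q(X,\Z)$.

The bound has since been extended to integral coefficients by Liu and Liu
\cite{LL}, and to twisted coefficients by Liu and Suciu \cite{LS}. The first
paper combines \cite[Thm.~10.1]{PS} with results of Bieri, Groves, and Strebel.
The second reruns the completion and spectral sequence argument in higher rank.

\subsection{A direct approach}
Our proof has two steps and quotes none of these results. Let $G=\pi_1(X)$ and
$\chi\in\Sigma^q(X,\Z)$. We first obtain, straight from the definition, an
identity
\begin{equation}
\label{eq:intro}
\partial h+h\partial=\id-A
\end{equation}
on the chains of the universal cover in degrees at most $q$, where the matrix
of $A$ involves only finitely many $g\in G$, all with $\chi(g)>0$. We then
evaluate \eqref{eq:intro} at a character with values in the field of Puiseux
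series. If the valuation of that character is close to $\chi$, the right side
has determinant $1$ modulo the maximal ideal. The left side sends cycles to
boundaries, so the homology vanishes.

The ingredients are classical. The existence of \eqref{eq:intro} is one
implication of the criterion mentioned above, due to Bieri and Renz
\cite[Thm.~4.1]{BR} for resolutions and extended to chain complexes in
\cite[Prop.~24]{FGS}. Those papers use the criterion to prove openness, and
\cite{FGS} inverts $\id-A$ by a geometric series to show that Novikov homology
vanishes. The use of a determinant is in the spirit of Bieri and Strebel's
treatment of modules over abelian groups \cite[Prop.~2.1]{BS}.

The simplification comes from two observations. First, once the bases have
been suitably translated, \eqref{eq:intro} follows from the standard lifting
argument for free complexes, with no finiteness criterion. Second,
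\eqref{eq:intro} can be evaluated in a field before anything is inverted.
Then no infinite sums occur, and a whole neighborhood of $\chi$ is treated at
once, whether or not $\chi$ is rational.

\subsection{Organization}
In \S\ref{sect:cv} we define the characteristic varieties and their
tropicalizations. In \S\ref{sect:bnsr} we define the $\Sigma$-invariants and
construct the homotopy, and in \S\ref{sect:main} we prove the theorem.
The refinements from \cite{LS,LL} are recovered in \S\ref{sect:more}.

\section{Characteristic varieties and their tropicalizations}
\label{sect:cv}

Throughout, $X$ is a connected CW-complex with finite $q$-skeleton, $q\ge1$,
and $G=\pi_1(X)$. We identify $H^1(X,\R)$ with $\Hom(G,\R)$. Deck
transformations make the cellular chain complex $C=C_*(\widetilde X,\Z)$ of
the universal cover into a complex of free left $\Z G$-modules. For $i\le q$,
the rank $c_i$ of $C_i$ is finite.

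\subsection{Jump loci}
\label{subsec:jump}
Let $\kk$ be a field. A character $\rho\colon G\to\kk^\times$ extends to a ring
map $\rho\colon\Z G\to\kk$, and so makes $\kk$ into a right $\Z G$-module
$\kk_\rho$. Put $C(\rho)=\kk_\rho\otimes_{\Z G}C$. A map $\phi$ of free
$\Z G$-modules induces a $\kk$-linear map $\phi(\rho)$, whose matrix is found
by applying $\rho$ to the entries of the matrix of $\phi$. As in
\cite[\S3.1]{Su}, the \emph{characteristic varieties} are
\[
\VV^i(X,\kk)=\{\rho\in\Hom(G,\kk^\times)\mid H_i(C(\rho))\ne0\}.
\]
We write $\VV^{\le q}(X,\kk)$ for their union over $i\le q$, and omit $\kk$
when it is $\C$.

For $i\le q$, a character $\rho$ lies in $\VV^i(X,\kk)$ exactly when
$\rank\partial_{i+1}(\rho)+\rank\partial_i(\rho)<c_i$. So, over every field,
$\VV^i(X,\kk)$ is the zero set of the same ideal $J_i\subseteq\Z G_{\ab}$,
generated by the $c_i\times c_i$ minors of the abelianized matrix of
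$\partial_{i+1}\oplus\partial_i$. This remains true when $C_{q+1}$ has
infinite rank. An empty determinant is taken to be $1$.

\subsection{Valuations and tropicalization}
Let $\K=\bigcup_{n\ge1}\C(\!(t^{1/n})\!)$ be the field of Puiseux series. Its
valuation $\val\colon\K^\times\to\Q$ records the least exponent of $t$ in a
series, and we set $\val(0)=\infty$. The series with $\val\ge0$ form a ring,
in which those with $\val>0$ form the maximal ideal $\m$.

The \emph{tropicalization} of a subvariety of $\Hom(G,\C^\times)$ is the
closure in $\Hom(G,\R)$ of the set of all $\val\circ\rho$, where $\rho$ runs
through the $\K$-points of the subvariety \cite[Def.~4.1]{Su}. By
\S\ref{subsec:jump}, the $\K$-points of $\VV^{\le q}(X)$ form the set
$\VV^{\le q}(X,\K)$. Thus
\begin{equation}
\label{eq:trop}
\Trop(\VV^{\le q}(X))=
\overline{\{\val\circ\rho\mid\rho\in\VV^{\le q}(X,\K)\}}.
\end{equation}

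\section{Bieri--Neumann--Strebel--Renz invariants}
\label{sect:bnsr}

\subsection{The definition}
Let $\chi\colon G\to\R$ be a nonzero homomorphism; we use the same letter for
its ray in $S(X)$. Inside $\Z G$, the elements $g$ with $\chi(g)\ge0$ span a
subring $\Lambda=\Z G_\chi$, and those with $\chi(g)>0$ span a two-sided ideal
$I$ of $\Lambda$.

\begin{definition}[\cite{FGS}; see {\cite[\S5]{Su}}]
\label{def:sigma}
We have $\chi\in\Sigma^q(X,\Z)$ if there exist a chain complex $P$ of finitely
generated projective $\Lambda$-modules and a $\Lambda$-linear chain map
$f\colon P\to C$ such that $H_i(f)$ is bijective for $i<q$ and surjective for
$i=q$.
\end{definition}

\subsection{A chain homotopy}
To obtain \eqref{eq:intro}, we choose bases of $C$ in which the image of $f$
has coordinates in $I$, and then lift those bases to $P$ up to homotopy.

\begin{proposition}[cf.~\cite{BR,FGS}]
\label{prop:homotopy}
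Let $\chi\in\Sigma^q(X,\Z)$. For $0\le i\le q$, there are $\Z G$-bases $B_i$
of $C_i$ and $\Z G$-linear maps $h_i\colon C_i\to C_{i+1}$ such that, with
$h_{-1}=0$, the matrix of
\[
A_i=\id-\partial_{i+1}h_i-h_{i-1}\partial_i
\]
in the basis $B_i$ has all its entries in $I$.
\end{proposition}

\begin{proof}
Let $f\colon P\to C$ be as in Definition~\ref{def:sigma}, and pick $s\in G$
with $\chi(s)>0$. Replacing each element $b$ of a basis of $C_i$ by $s^{-N}b$
multiplies the coordinates of every chain on the right by $s^N$. Taking $N$
large, we see that any finite subset of $C_i$ has coordinates in $I$ with
respect to some basis. Choose $B_q,B_{q-1},\dots,B_0$ in this order, applying
this remark to the image under $f$ of a finite generating set of $P_i$,
together with $\partial B_{i+1}$ if $i<q$. Since $\Lambda I\subseteq I$, we get
\begin{equation}
\label{eq:bases}
f(P_i)\subseteq IB_i\qquad(0\le i\le q).
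\end{equation}
Moreover, the free $\Lambda$-modules $F_i=\Lambda B_i$ satisfy
$\partial F_i\subseteq F_{i-1}$, where $F_{-1}=0$.

By induction on $i\le q$, starting from zero maps in negative degrees, we now
construct a $\Lambda$-linear map $u\colon F_i\to P_i$ and a $\Z G$-linear map
$h\colon C_i\to C_{i+1}$ such that
\begin{equation}
\label{eq:lift}
\partial ux=u\partial x
\quad\text{and}\quad
x-\partial hx-h\partial x=fux
\qquad\text{for all }x\in F_i.
\end{equation}
The set $B_i$ is both a $\Lambda$-basis of $F_i$ and a $\Z G$-basis of $C_i$.
So both maps may be prescribed freely on $B_i$, and it suffices to arrange
\eqref{eq:lift} there.

Let $b\in B_i$. By \eqref{eq:lift} for $\partial b\in F_{i-1}$, the chain
$u\partial b$ is a cycle, and $fu\partial b=\partial(b-h\partial b)$. Since
$H_{i-1}(f)$ is injective, $u\partial b=\partial y$ for some $y\in P_i$
(if $i=0$, take $y=0$). Hence $b-h\partial b-fy$ is a cycle. Since $H_i(f)$ is
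surjective,
\[
b-h\partial b-fy=fz+\partial w
\]
for some cycle $z\in P_i$ and some $w\in C_{i+1}$. Setting $ub=y+z$ and $hb=w$
gives \eqref{eq:lift} for $x=b$, which completes the induction.

Finally, \eqref{eq:lift} and \eqref{eq:bases} give $A_ib=fub\in IB_i$ for
every $b\in B_i$.
\end{proof}

\section{\texorpdfstring{$\Sigma$}{Sigma}-invariants and tropicalization}
\label{sect:main}

Let $\chi\in\Sigma^q(X,\Z)$, and fix $B_i$, $h_i$, and $A_i$ as in
Proposition~\ref{prop:homotopy}. Let $E\subseteq G$ be the finite set of group
elements that occur in the entries of the matrices of $A_0,\dots,A_q$. Then
\begin{equation}
\label{eq:cone}
U=\{\xi\in\Hom(G,\R)\mid \xi(g)>0\text{ for all }g\in E\}
\end{equation}
is an open set containing the ray of $\chi$.

\begin{theorem}
\label{thm:main}
The set $U$ is disjoint from $\Trop(\VV^{\le q}(X))$. Consequently,
\[
\Sigma^q(X,\Z)\subseteq S\big(\Trop(\VV^{\le q}(X))\big)^{\compl}.
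\]
\end{theorem}

\begin{proof}
Let $\rho\colon G\to\K^\times$ be a character with $\val\circ\rho\in U$, and
let $0\le i\le q$. The entries of $A_i(\rho)$ are integer combinations of the
elements $\rho(g)$ with $g\in E$, so they lie in $\m$. Therefore
\[
\det(\id-A_i(\rho))\equiv1\pmod{\m},
\]
and $\id-A_i(\rho)=(\partial h+h\partial)(\rho)$ is an injective endomorphism
of the finite-dimensional vector space $C_i(\rho)$. It sends cycles to
boundaries, so the space of cycles has dimension at most that of its subspace
of boundaries. Hence $H_i(C(\rho))=0$.

We have shown that $U$ contains no point $\val\circ\rho$ with
$\rho\in\VV^{\le q}(X,\K)$. Being open, $U$ also misses the closure
\eqref{eq:trop} of the set of such points. In particular, the ray of $\chi$
misses $\Trop(\VV^{\le q}(X))$.
\end{proof}

This finishes the proof of Theorem~\ref{thm:intro}.

\section{Twisted and integral bounds}
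\label{sect:more}

The same homotopy accounts for the later refinements of the theorem. We keep
$\chi$, $A_i$, $E$, and $U$ as in \S\ref{sect:main}.

\subsection{Twisted coefficients}
Let $\kk$ be any field with a valuation $v\colon\kk^\times\to\R$. Given a
representation $\sigma\colon G\to\GL_r(\kk)$ and a character
$\rho\colon G\to\kk^\times$, let $g\in G$ act on row vectors in $\kk^r$ by
$\rho(g)\sigma(g)$, and put $C(\rho\sigma)=\kk^r\otimes_{\Z G}C$.

\begin{corollary}
\label{cor:twisted}
Suppose there is $d\in\R$ such that all entries of all the matrices
$\sigma(g)$ have valuation at least $d$. If $v\circ\rho\in U$, then
$H_i(C(\rho\sigma))=0$ for all $i\le q$.
\end{corollary}

\begin{proof}
Choose $\varepsilon>0$ with $v(\rho(g))\ge\varepsilon$ for all $g\in E$, and
let $M$ be the endomorphism of $C_i(\rho\sigma)$ induced by $A_i$. The entries
of $A_i^N$ are integer combinations of products of $N$ elements of $E$. So the
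entries of $M^N$ have valuation at least $N\varepsilon+d$, which is positive
for large $N$. As in the proof of Theorem~\ref{thm:main}, $\id-M^N$ is then
injective, and hence so is its factor $\id-M$. The latter sends cycles to
boundaries, and the dimension count applies again.
\end{proof}

Applying this over an algebraically closed, nontrivially valued extension of
$\kk$, and passing to the closure, gives the twisted tropical bound of
\cite{LS}. Note that one open set $U$ serves for all $\kk$, $v$, and $\sigma$.

\subsection{Integral coefficients}
The \emph{$\chi$-initial form} of a nonzero element of $\Z G_{\ab}$ is the sum
of those of its terms on which $\chi$ is smallest. The integral bound of
\cite{LL} asserts that the $\chi$-initial forms of the elements of the jump
ideal generate the unit ideal. Our determinants exhibit a single element that
does this.

\begin{corollary}
\label{cor:integral}
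The element $\delta=\prod_{i=0}^q\det(\id-A_i^{\ab})$ of $\Z G_{\ab}$ lies in
$J_0\cdots J_q$ and has $\chi$-initial form $1$.
\end{corollary}

\begin{proof}
Since the entries of $A_i$ lie in $I$, each factor of $\delta$ is $1$ plus
terms on which $\chi$ is positive. The map $\id-A_i$ is the composite
\[
C_i\xrightarrow{\,x\mapsto(hx,\,x)\,}C_{i+1}\oplus C_i
\xrightarrow{\,\partial_{i+1}\oplus\partial_i\,}C_i\oplus C_{i-1}
\xrightarrow{\,(x,y)\mapsto x+hy\,}C_i,
\]
and the image of the first arrow involves only finitely many basis elements.
After abelianizing, the Cauchy--Binet formula writes $\det(\id-A_i^{\ab})$ as a
combination of $c_i\times c_i$ minors of the middle map. So this determinant
lies in $J_i$.
\end{proof}

The $\Sigma$-invariants need not be symmetric under $\chi\mapsto-\chi$. We end
by checking our signs on the example used for that purpose in \cite{Su}.

\begin{example}
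Let $X$ be the presentation complex of the Baumslag--Solitar group
$G=\langle a,b\mid aba^{-1}b^{-2}\rangle$, and let $\chi_0(a)=1$ and
$\chi_0(b)=0$. Then $\Z G_{\ab}=\Z[a^{\pm1}]$. The abelianized matrix of
$\partial_1$ has entries $a-1$ and $0$, and that of $\partial_2$ has entries
$0$ and $a-2$. Thus $J_1$ is generated by $(a-1)(a-2)$. The lowest coefficient
of every nonzero element of $J_1$ is even, so Corollary~\ref{cor:integral}
gives $\chi_0\notin\Sigma^1(X,\Z)$. This agrees with
$\Sigma^1(X,\Z)=-\Sigma^1(G)=\{-\chi_0\}$, as computed in
\cite[Example~8.2]{Su}.
\end{example}

\end{document}
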